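\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\op}{\mathbf{op}}
\newcommand{\zS}{\Upsilon}

\begin{document}

\title[Rational smoothness by a congruence]{Rational smoothness of orbit
closures for Dynkin quivers by counting modulo $(q-1)^2$}
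\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caldero and Schiffler showed that a rationally smooth orbit closure of
representations of a quiver of type $A$, $D$ or $E$ is a linear space. We give
a short proof. A rationally smooth cone of dimension $m$ has $q^m$ points over
$\F_q$, and counting torus orbits modulo $(q-1)^2$ shows that $m$ is the
dimension of its linear span. The same congruence proves their formula for the
derivative at $v=1$ of the bar involution in a PBW-basis.
\end{abstract}

\maketitle

\section{Introduction}

Consider a quiver $\cQ$ of type $A$, $D$ or $E$, a dimension vector
$\bd=(d_1,\dots,d_n)$, and an algebraically closed field $\F$. The
representations of $\cQ$ of dimension $\bd$ are the points of
$E_\bd=\bigoplus_{i\to j}\Hom(\F^{d_i},\F^{d_j})$, and their isomorphism
classes are the orbits of $G_\bd=\prod_i GL_{d_i}(\F)$. Caldero and Schiffler
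\cite{CS}, extending the work of B\'edard and Schiffler \cite{BS} in type $A$,
proved two theorems in this setting. The first says that an orbit closure is
rationally smooth if and only if it is smooth, and that this happens exactly
when it is the subspace defined by the vanishing of some arrows. The second,
from which they deduce the first, computes the derivative at $v=1$ of the
coefficients $\Omega_{\bc'}^{\bc}$ of the bar involution in a PBW-basis of the
quantized enveloping algebra. We give new proofs of both, see Theorems
\ref{smoothness} and \ref{derivative}.

The algebraic approach of \cite{CS} uses Green's form, the dual canonical
basis, Riedtmann's formula and straightening relations. A second proof of the
first theorem, suggested by Brion and given in \cite[Section 4]{CS}, computes
the Euler characteristic of the projectivized orbit closure twice. One
computation uses a Gysin sequence. The other uses Deligne's theorem on
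Frobenius eigenvalues, the classification of the orbits and the orders of their
stabilizers. The first theorem can also be derived from the fact that the
dimension at a rationally smooth attractive fixed point equals the number of
invariant curves, when that number is finite. This fact is due to Carrell and
Peterson \cite{Ca} for Schubert varieties, and Brion \cite{Br} proved it in
general by localization in equivariant cohomology.

From these works we keep the ideas of expanding a point count at $q=1$ and of
looking at invariant curves. The tools listed above are replaced by one
observation: under a suitable finite torus, a vector with two non-zero weight
components has an orbit of size divisible by $(q-1)^2$. This is a second order
version of the counting modulo $q-1$ which is customary for Hall algebras, as
in \cite{Rd}. If $X$ is an orbit closure and its linear span has dimension $r$,
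the observation gives
$$|X(\F_q)|\equiv 1+r(q-1) \pmod{(q-1)^2}.$$
If $X$ is rationally smooth of dimension $m$, the left side is $q^m$. One large
value of $q$ then forces $m=r$.

For the second theorem we apply the congruence to a transversal slice. Caldero
and Reineke \cite[Theorem 3.4]{CR} discovered that $\Omega_{\bc'}^{\bc}$ counts
the points of an orbit in such a slice; see also \cite{LWX}. Their proof
refines the algebraic approach of \cite{CS}, so we do not quote their result.
We prove it by checking it on monomials in the Chevalley generators. The check
uses Lusztig's varieties of composition series \cite{Lu}, and it combines
duality with a contracting action as Kazhdan and Lusztig did for Schubert
varieties \cite{KL}.

Section 2 collects the standard facts that we use. Section 3 proves the
congruence and the characterization of rational smoothness. It depends only on
\ref{cohomology}, and needs neither quantum groups nor Gabriel's theorem.
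Section 4 treats the bar involution.

\section{Notation and recollections}

\subsection{Quiver modules}\label{modules}
We use the following facts, see \cite[Section 4]{Lu}. Over any field, the
indecomposable modules $\be_1,\dots,\be_\nu$ of $\cQ$ correspond to the
positive roots, compatibly with field extensions. Their endomorphisms are
scalars. In the order given by a reduced expression of $w_0$ adapted to $\cQ$,
\begin{equation}\label{directed}
\Hom(\be_t,\be_s)=0 \ \text{ for } s<t,\qquad
\Ext^1(\be_s,\be_t)=0 \ \text{ for } s\le t .
\end{equation}
For $\bc\in\mathbb{N}^\nu$ put $\be(\bc)=\bigoplus_t\be_t^{\,c_t}$. If this
module has dimension $\bd$, we say that $\bc$ has dimension $\bd$. Its orbit in
$E_\bd$ is denoted by $\cO_\bc$, and
$$d(\bc)=\dim\cO_\bc=\textstyle\sum_i d_i^2-\dim\End\be(\bc).$$
We write $\bc'\preceq\bc$ if $\cO_{\bc'}\subset\overline{\cO}_\bc$, and
$\bc^{\min}$ for the index of the orbit $\{0\}$. The standard basis of
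$\mathbb{Z}^\nu$ is $\bb(1),\dots,\bb(\nu)$.

For two modules $M$ and $N$, the map
\begin{equation}\label{complex}
\bigoplus_i\Hom(M_i,N_i)\to\bigoplus_{i\to j}\Hom(M_i,N_j),\qquad
\xi\mapsto(\xi_jM_{ij}-N_{ij}\xi_i),
\end{equation}
has kernel $\Hom(M,N)$ and cokernel $\Ext^1(M,N)$. An element of the target,
placed as an off-diagonal block in $M\oplus N$, gives the middle term of the
corresponding extension.

\subsection{Hall algebras and the bar involution}\label{hall}
Let $\mathbf{U}^+$ be the $\mathbb{Q}(v)$-algebra generated by $E_1,\dots,E_n$
subject to the quantum Serre relations of the type of $\cQ$, and put $u=v^2$.
Ringel \cite{Ri1,Ri2} identified $\mathbf{U}^+$ with the twisted Hall algebra.
This algebra has the classes $[\be(\bc)]$ as a basis, $E_i$ is the class of the
simple module at $i$, and
$$[M']\,[M'']=v^{\dim\Hom(M',M'')-\dim\Ext^1(M',M'')}
\sum_{[M]}F^M_{M',M''}(u)\,[M].$$
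Here $F^M_{M',M''}$ is a polynomial whose value at any prime power $q$ counts,
over $\F_q$, the submodules of $M$ isomorphic to $M''$ with quotient isomorphic
to $M'$. The PBW-basis of the adapted reduced expression consists of the
elements
\begin{equation}\label{pbw}
E^\bc=v^{\dim\End\be(\bc)-\sum_i d_i}\,[\be(\bc)].
\end{equation}

The bar involution is the $\mathbb{Q}$-algebra automorphism of $\mathbf{U}^+$
which fixes each $E_i$ and inverts $v$. For $\bc,\bc'$ of the same dimension,
define $\Omega_{\bc'}^\bc$ by
$$\overline{E^\bc}=\sum_{\bc'}v^{d(\bc')-d(\bc)}\,\Omega_{\bc'}^\bc\,E^{\bc'}.$$
These coefficients lie in $\mathbb{Z}[u,u^{-1}]$ by \cite[Section 9]{Lu}. It is
convenient to set
\begin{equation}\label{R}
R_{\bc'}^\bc(u)=u^{d(\bc)-d(\bc')}\,\Omega_{\bc'}^\bc(u^{-1}).
\end{equation}

\subsection{Cohomology}\label{cohomology}
Cohomology is taken over an algebraically closed field, with coefficients in
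$\Ql$, where $\ell$ is different from the characteristic. A variety of pure
dimension is \emph{rationally smooth} if its intersection cohomology complex is
the constant sheaf, up to shift. Smooth varieties are rationally smooth. Over
$\mathbb{C}$, the condition means that the variety is a rational cohomology
manifold \cite{BM}.

We need four general facts. The first is the self-duality of the intersection
cohomology complex. For the second see \cite{Sp}, and for the last two see
\cite{De}. Over a finite field, the isomorphisms commute with Frobenius.

\begin{itemize}
\item[(H1)] \emph{Duality.} If $Y$ is rationally smooth of dimension $m$, then
$H^i_c(Y)\cong H^{2m-i}(Y)^*(-m)$.

\item[(H2)] \emph{Contraction.} If $\mathbb{G}_m$ acts on a vector space $W$
with positive weights and $\pi:Y\to W$ is proper and equivariant, then
$H^*(Y)\cong H^*(\pi^{-1}(0))$. In particular a closed cone has the cohomology
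of a point.

\item[(H3)] \emph{Trace formula.} If $Y$ is defined over $\F_q$, then
$|Y(\F_q)|$ is the alternating trace of Frobenius on $H^*_c(Y)$. In particular,
if $\dim Y=m$ and $H^*_c(Y)$ is one-dimensional, then
$H^*_c(Y)=H^{2m}_c(Y)=\Ql(-m)$ and $|Y(\F_q)|=q^m$.

\item[(H4)] \emph{Constructibility.} Let $A$ be a finitely generated domain
containing $1/\ell$. For an affine scheme of finite type over $A$, the
dimension and the numbers $\dim H^i_c$ of the geometric fibres are constant on
a dense open subset of $\operatorname{Spec}A$.
\end{itemize}

\section{Counting approach}

\subsection{A congruence}
Let $I$ be a finite set, and let $\Gamma\subset I\times I$ be such that
$(a,b)\in\Gamma$ implies $(b,a)\notin\Gamma$. Let
$W=\bigoplus_{(a,b)\in\Gamma}W_{ab}$ be a finite-dimensional $\F_q$-vector
space, and let $t\in(\F_q^\times)^I$ act on $W_{ab}$ by the scalar $t_b/t_a$.

\begin{lemma}\label{congruence}
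If $Z\subset W\setminus\{0\}$ is stable under $(\F_q^\times)^I$, then
$$|Z|\equiv\sum_{(a,b)\in\Gamma}|Z\cap W_{ab}|\pmod{(q-1)^2}.$$
\end{lemma}

\begin{proof}
Suppose that $w$ has non-zero components at two different pairs $(a,b)$ and
$(a',b')$. Each of the sets $\{a,b\}$ and $\{a',b'\}$ has an element outside
the other, so $t\mapsto(t_b/t_a,\,t_{b'}/t_{a'})$ maps onto $(\F_q^\times)^2$.
The kernel contains the stabilizer of $w$. Hence $(q-1)^2$ divides the size of
the orbit of $w$. The other points of $Z$ lie in exactly one $W_{ab}$.
\end{proof}

\subsection{Rational smoothness}
For a set $J$ of arrows, let $E_\bd(J)\subset E_\bd$ be the subspace on which
all the other arrows vanish. Let $J(\bc)$ be the set of arrows which are
non-zero on $\cO_\bc$.

\begin{theorem}[{\cite[Theorem 3.6(2), Corollary 3.7]{CS}}]\label{smoothness}
For $X=\overline{\cO}_\bc$ the following are equivalent:
\begin{itemize}
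\item[(i)] $X$ is rationally smooth;
\item[(ii)] $X$ is smooth;
\item[(iii)] $X=E_\bd(J(\bc))$.
\end{itemize}
\end{theorem}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs an argument. Put $L=E_\bd(J(\bc))$,
$r=\dim L$ and $m=\dim X$. Since $X\subset L$, it suffices to show that $m=r$.
Let $I$ be the disjoint union of the standard bases of the $\F^{d_i}$. The
coordinates on $L$ are the matrix entries $x_{ab}$, with $a$ at the tail and
$b$ at the head of an arrow in $J(\bc)$. The diagonal torus
$T=\mathbb{G}_m^I$ of $G_\bd$ multiplies $x_{ab}$ by $t_b/t_a$.

\emph{Step 1: $X$ is a cone containing the $r$ coordinate axes of $L$.}
As $\cQ$ is a tree, there are integers $h_i$ with $h_j=h_i+1$ for every arrow
$i\to j$. The element $(z^{h_i})_i$ of $G_\bd$ acts as the scalar $z$, so $X$
is a cone. Now fix a coordinate $(a,b)$ of $L$. Permuting bases, we find
$x\in X$ with $x_{ab}\ne0$. Let $t(z)\in T$ have entries $z$ at $a$, $z^{-1}$
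at $b$, and $1$ elsewhere. The operator $z^2t(z)$ preserves $X$, fixes the
coordinate $(a,b)$, and multiplies every other coordinate by a positive power
of $z$. Letting $z\to0$, we obtain a non-zero point of $X$ on the $(a,b)$-axis.

\emph{Step 2: the count.} By (H1) and (H2), $H^*_c(X)$ is one-dimensional.
Suppose first that $\F=\overline{\F}_p$, and choose $q>r+1$ such that $X$ is
defined over $\F_q$. Then $|X(\F_q)|=q^m$ by (H3). Each axis has $q-1$ non-zero
points, so Lemma \ref{congruence} for $Z=X(\F_q)\setminus\{0\}$ gives
$$r(q-1)\equiv q^m-1\equiv m(q-1)\pmod{(q-1)^2}.$$
Thus $q-1$ divides $r-m$. As $0\le r-m<q-1$, we have $m=r$.

An arbitrary field reduces to this case in the usual way. Choose generators of
the ideal of $X$ in $\F[L]$ which are $T$-eigenvectors. Their coefficients and
$1/\ell$ generate a subring $A$ of $\F$. The same equations define a family
over $A$ whose fibres are $T$-stable and contain the axes. By (H4), the fibre
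at some closed point has dimension $m$ and one-dimensional $H^*_c$. The residue
field there is finite, and the count above applies to this fibre.
\end{proof}

\begin{remark}
The proof works unchanged for any irreducible closed $G_\bd$-stable subvariety
of $E_\bd$, whenever the graph of $\cQ$ is a tree. Some hypothesis on the graph
is necessary. For the arrows $1\to2$, $2\to3$, $1\to3$ and $\bd=(1,1,1)$, the
surface $x_{13}=x_{23}x_{12}$ is a smooth orbit closure which is not linear.
\end{remark}

\section{The bar involution}

\subsection{A formula for $\Omega_{\bc'}^\bc$}
Fix $\bc'$ of dimension $\bd$ and a prime power $q$. All varieties in this
subsection are defined over $\F_q$. Represent $\be(\bc')$ by a block diagonal
point $N=N_1\oplus\dots\oplus N_k$ of $E_\bd$, with indecomposable summands
listed in the order of \ref{modules}. Let $\mathfrak g$ be the Lie algebra of
$G_\bd$. The map $\xi\mapsto\xi\cdot N$ from $\mathfrak g$ to $E_\bd$ respects
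the block decompositions. On the block of maps from $N_a$ to $N_b$, it is the
map \eqref{complex}. Choose a complement $W_{ab}\cong\Ext^1(N_a,N_b)$ to its
image in that block. By \eqref{directed}, $W_{ab}=0$ unless $a>b$. Set
$$W=\bigoplus_{a>b}W_{ab},\qquad S=N+W .$$
Then $E_\bd=\mathfrak g\cdot N\oplus W$, and $S$ has codimension $d(\bc')$.

The torus $\mathbb{G}_m^k\subset G_\bd$ which scales the summands fixes $N$ and
acts on $W_{ab}$ by $t_b/t_a$. Its one-parameter subgroup $t_a=z^{-a}$ has
positive weights on $W$, so it contracts $S$ to $N$. It follows that
\begin{equation}\label{transversal}
\mathfrak g\cdot x+W=E_\bd\qquad\text{for all }x\in S .
\end{equation}
Indeed, the points where this fails form a closed subset of $S$ which is stable
under the contraction and does not contain $N$.

The next statement is \cite[Theorem 3.4]{CR}, restricted to the large values of
$q$ that we need.

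\begin{proposition}\label{slice}
For $\bc$ of dimension $\bd$, let
$Z_\bc=\{w\in W(\F_q)\mid N+w\cong\be(\bc)\}$. For all sufficiently large prime
powers $q$ we have $R_{\bc'}^\bc(q)=|Z_\bc|$.
\end{proposition}

\begin{proof}
We show that both sides solve the same linear system. Let
$\bj=(j_1,\dots,j_e)$ be a word in which each vertex $i$ occurs $d_i$ times.
Let $\mathcal X$ be the variety of pairs consisting of a point $x\in E_\bd$ and
a composition series of $x$ whose factors, from the top, are the simple modules
at $j_1,\dots,j_e$. It is a vector bundle of rank
$\beta=\#\{s<t\mid j_s\to j_t\}$ over a product of flag varieties of dimension
$\gamma=\sum_i\binom{d_i}{2}$. Thus $\mathcal X$ is smooth of dimension
$D=\beta+\gamma$. The projection $\pi:\mathcal X\to E_\bd$ is proper and
$G_\bd$-equivariant. Its fibre over $\be(\bc)$ has $F_\bj^\bc(q)$ rational
points, where $F_\bj^\bc$ is a sum of products of Hall polynomials.

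By \ref{hall} we have $E^\bc=v^{2\gamma-d(\bc)}[\be(\bc)]$, and
$$E_{j_1}\cdots E_{j_e}=v^{\gamma-\beta}\sum_\bc F_\bj^\bc(u)\,[\be(\bc)]
=\sum_\bc v^{d(\bc)-D}F_\bj^\bc(u)\,E^\bc .$$
This monomial is fixed by the bar involution. Compare the coefficients of
$E^{\bc'}$ in it and in its image, and then replace $v$ by $v^{-1}$. With
$m=D-d(\bc')$, the result is
\begin{equation}\label{system}
\sum_\bc F_\bj^\bc(u)\,R_{\bc'}^\bc(u)=u^{m}F_\bj^{\bc'}(u^{-1}).
\end{equation}
The monomials span the component of $\mathbf{U}^+$ of degree $\bd$. Hence the
columns of the matrix $(F_\bj^\bc)_{\bj,\bc}$ are linearly independent, and
they remain so at $u=q$ for large $q$. It therefore suffices to check that the
numbers $|Z_\bc|$ satisfy \eqref{system} at $u=q$.

Let $Y=\pi^{-1}(S)$, so that $|Y(\F_q)|=\sum_\bc F_\bj^\bc(q)\,|Z_\bc|$. At a
point above $x$, the image of $d\pi$ contains $\mathfrak g\cdot x$. By
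\eqref{transversal}, $\pi$ is transversal to $S$, so $Y$ is empty or smooth of
pure dimension $m$. Now (H1) and (H2) give
$$H^i_c(Y)\cong H^{2m-i}(\pi^{-1}(N))^*(-m).$$
Let $\mu$ run over the eigenvalues of Frobenius on the cohomology of the
projective variety $\pi^{-1}(N)$, with multiplicities, and let
$\varepsilon_\mu=\pm1$ be the parity of the degree. By (H3),
$\sum\varepsilon_\mu\mu^h=F_\bj^{\bc'}(q^h)$ for all $h\ge1$. Exponential
functions of $h$ with distinct bases are linearly independent, so the identity
also holds for $h=-1$. Using (H3) for $Y$, we conclude that
$$|Y(\F_q)|=\sum\varepsilon_\mu\,q^m\mu^{-1}=q^mF_\bj^{\bc'}(q^{-1}),$$
as required.
\end{proof}

\subsection{Derivative at $v=1$}
An \emph{elementary operation} is a non-split exact sequence
$$\zS:\quad 0\to\be_s\to\be(\ba)\to\be_t\to0,$$
of which we retain only the triple $(s,t,\ba)$. Note that $s<t$ by
\eqref{directed}. Put $\op^\zS=\ba-\bb(s)-\bb(t)$.

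The vector $\op^\zS$ determines $\zS$. Indeed, $\Hom(\be_t,\be_s)=0$, and the
connecting map $\End(\be_s)\to\Ext^1(\be_t,\be_s)$ is injective because
$\End(\be_s)$ consists of scalars. Hence $\Hom(\be(\ba),\be_s)=0$, and dually
$\Hom(\be_t,\be(\ba))=0$. So neither $\be_s$ nor $\be_t$ is a summand of
$\be(\ba)$, and $s,t$ are the positions of the negative entries of $\op^\zS$.

Let $P^\zS(q)$ be the number of classes in $\Ext^1(\be_t,\be_s)$ over $\F_q$
with middle term $\be(\ba)$. This is a polynomial in $q$, by \cite{Rd,Ri1} or,
for large $q$, by Proposition \ref{slice} with $\bc'=\bb(s)+\bb(t)$. Its values
are divisible by $q-1$, since the scalars act freely. So it vanishes at $1$,
and we set
$$e^\zS=\frac{P^\zS(u)}{u-1}\bigg|_{u=1}.$$
Following \cite{CS}, we call $\zS$ \emph{regular} if $e^\zS\ne0$.

\begin{theorem}[{\cite[Theorem 3.3]{CS}}]\label{derivative}
Let $\bc$ and $\bc'$ have the same dimension.
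\begin{itemize}
\item[(i)] $\Omega_\bc^\bc=1$, and $\Omega_{\bc'}^\bc$ vanishes at $v=1$ if
$\bc'\ne\bc$.
\item[(ii)] $\frac{d}{dv}\Omega_{\bc'}^\bc\big|_{v=1}\neq0$ if and only if
$\bc=\bc'+\op^\zS$ for a regular elementary operation $\zS$.
\item[(iii)] If $\bc=\bc'+\op^\zS$ with $\zS=(s,t,\ba)$, then
$\frac{d}{dv}\Omega_{\bc'}^\bc\big|_{v=1}=-2\,c'_sc'_t\,e^\zS$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{transversal}, $S\cap\cO_{\bc'}$ is finite. It is stable under the
contraction, so it equals $\{N\}$. Proposition \ref{slice} then gives
$\Omega_{\bc'}^{\bc'}=1$.

Let $\bc\ne\bc'$. Then $0\notin Z_\bc$, and Proposition \ref{slice} and Lemma
\ref{congruence} give, for large $q$,
$$R_{\bc'}^\bc(q)\equiv\sum_{a>b}|Z_\bc\cap W_{ab}|\pmod{(q-1)^2}.$$
Suppose that $N_a=\be_t$ and $N_b=\be_s$. A non-zero $w\in W_{ab}$ defines an
elementary operation $\zS$, and $N+w$ is obtained from $N$ by replacing
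$N_a\oplus N_b$ with the middle term. Thus $N+w\cong\be(\bc'+\op^\zS)$. Since
$\op^\zS$ determines $\zS$, the sum above equals $P(q)$, where
$$P=\begin{cases}
c'_sc'_t\,P^\zS&\text{if }\bc=\bc'+\op^\zS\text{ with }\zS=(s,t,\ba),\\
0&\text{if there is no such }\zS.
\end{cases}$$
The factor $c'_sc'_t$ counts the pairs $(a,b)$ with $N_a=\be_t$ and
$N_b=\be_s$.

Multiply $R_{\bc'}^\bc-P$ by a power of $u$ and a positive integer to obtain
$g\in\mathbb{Z}[u]$. For all large $q$, the number $(q-1)^2$ divides $g(q)$,
and hence divides $g(1)+g'(1)(q-1)$. This forces $g(1)=g'(1)=0$. Therefore
$R_{\bc'}^\bc$ vanishes at $u=1$ and has derivative $P'(1)$ there. By
\eqref{R} and $u=v^2$, the coefficient $\Omega_{\bc'}^\bc$ vanishes at $v=1$,
and its derivative with respect to $v$ is $-2P'(1)$. This proves (i) and (iii).
It also proves (ii), because $\bc=\bc'+\op^\zS$ implies $c'_s,c'_t\ge1$.
\end{proof}

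\begin{remark}
We count the summands of the middle term with multiplicity in $\op^\zS$, so
that dimensions are preserved. Also, the operation in (ii) is applied to
$\bc'$. The arXiv version of \cite{CS} prints $\mathit{Opr}(\bc)$ at this
place, where $\mathit{Opr}(\bc')$ is meant.
\end{remark}

The remaining assertion of \cite[Theorem 3.6]{CS} now follows as in that paper.

\begin{cor}
For every $\bc$ of dimension $\bd$,
$$-\sum_{\bc^{\min}\prec\bc''\preceq\bc}
\frac{d\,\Omega_{\bc^{\min}}^{\bc''}}{du}\bigg|_{u=1}=\dim E_\bd(J(\bc)).$$
\end{cor}

\begin{proof}
The module $\be(\bc^{\min})$ is semisimple. It admits one elementary operation
for each arrow $i\to j$ with $d_id_j\ne0$, and this operation has $P^\zS=u-1$.
The resulting orbit is that of a non-zero point on a coordinate axis of the
arrow. By Step 1 in the proof of Theorem \ref{smoothness}, it lies in
$\overline{\cO}_\bc$ exactly when the arrow belongs to $J(\bc)$. By Theorem
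\ref{derivative}, the left side is therefore $\sum_{i\to j\in J(\bc)}d_id_j$.
\end{proof}

\end{document}
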